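\documentclass[11pt, oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\In}{in}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Maillet's theorem for $q$-difference equations]
{A Short Proof of Maillet's Theorem for Non-Linear
  $q$-Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  By an induction on the truncations of the solution, we give a short
  proof of the bound of Cano and Fortuny Ayuso for the $q$-Gevrey
  order of a power series solution of a non-linear $q$-difference
  equation. The proof improves their bound $t+s$ to $\max\{t,s\}$. We
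  also prove convergence in the regular singular case which they left
  open.
\end{abstract}
\maketitle

\section{Introduction}
The study of the growth of formal solutions of non-linear equations
goes back to Maillet~\cite{Maillet}, who showed that a power series
satisfying an algebraic differential equation is Gevrey.
Malgrange~\cite{Malgrange} bounded the Gevrey order by means of the
operator obtained by linearizing the equation along the solution. His
method was carried over to convergent $q$-difference equations by
Zhang~\cite{Zhang} and, over ultrametric fields, by
Di~Vizio~\cite{DiVizio}. For algebraic $q$-difference equations, finer
asymptotic results can be found in~\cite{BCFM}.

The theorem we are concerned with is due to Cano and Fortuny
Ayuso~\cite[Theorem~4]{CF}, and it allows the equation itself to
diverge. It says that if $|q|>1$ and $P$ is of $q$-Gevrey order $t$,
then every power series solution $y$ of $P[y]=0$ is of $q$-Gevrey
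order $t+s$, where $s=s(P;y)$ is an explicit number
(Definition~\ref{de:s}). We prove it in full, with $\max\{t,s\}$ in
place of $t+s$ (Theorem~\ref{th:main}).

Two methods have been used for results of this kind. Malgrange's
applies the implicit function theorem to a deformation of the equation
between two Banach spaces of series, and then identifies the solution
so obtained with the given one; see \cite{Zhang,DiVizio} and,
recently, \cite{GP}. In these works the equation converges, and the
explicit bound requires that the derivative with respect to the
highest shift does not vanish along $y$. The other method compares the
recursion for the coefficients with that of a majorant equation,
see~\cite{CF,GGL}. In \cite{CF} one has to discard terms of the
recursion with the help of the Newton Polygon and to bound the
remaining powers of $q$ case by case.

Our proof starts, like these, with Malgrange's substitution
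$y=p+x^kw$, and it shares with \cite{Malgrange,DiVizio} the use of
weighted norms. The difference is that we write the new equation in
terms of the products $x^{b_j}w(q^jx)$, for suitable integers
$b_j\geq1$. All of them are small in one and the same norm, and this
norm behaves under composition exactly as it does for convergent
series. The classical device of bounding the partial sums by induction
then ends the proof in a few lines. No implicit function or fixed
point theorem, majorant equation or formula for the coefficients is
needed, and a single estimate covers every $t$ and every type of
singularity. Section~\ref{sec:gevrey} contains the whole argument;
Section~\ref{sec:taylor} fixes the notation and checks that our
$s(P;y)$ is the number defined in~\cite{CF}.

The remaining sections are complements. In the case called (RS-N),
convergence of the solutions of a convergent equation was known for
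differential equations~\cite{Cano} and was left open in~\cite{CF} for
$q$-difference equations. We prove it in Section~\ref{sec:rsn}.
Section~\ref{sec:finite} gives short proofs of the finiteness
theorems~\cite[Theorems~1 and~2]{CF}, the first of which is the
$q$-analog of a result of Grigoriev and Singer~\cite{GS}. (We do not
treat the bound on the rational rank, \cite[Theorem~3]{CF}; see
\cite{CF2} for later work on it.) We close with an example in which
the order $\max\{t,s\}$ is attained.

\section{The Taylor expansion along a solution}\label{sec:taylor}
Fix $q\in\C\setminus\{0\}$ and write $\sigma f(x)=f(qx)$. For
$P\in\C[[x,Y_0,\dots,Y_n]]$ and $y\in x\C[[x]]$, put
\[
  P[y]=P(x,y,\dots,\sigma^ny),\qquad
  P[y+Y]=P(x,y+Y_0,\dots,\sigma^ny+Y_n).
\]
We call $y$ a \emph{solution} if $P[y]=0$. We write
$\partial_j=\partial/\partial Y_j$ and use multi-indices
$\rho\in\N^{n+1}$, with $|\rho|=\rho_0+\dots+\rho_n$. The symbol
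$O(x^m)$ stands for a formal series divisible by $x^m$.

Assume $P\neq0$. Translations are invertible, so the series
\[
  P[y+Y]=\sum_\rho\frac{1}{\rho!}\,\partial^\rho P[y]\;Y^\rho
\]
is not zero, and we may define
\begin{equation}\label{eq:ah}
  h=\min\{|\rho| : \partial^\rho P[y]\neq0\},\qquad
  a=\min\{\ord\partial^\rho P[y] : |\rho|=h\}.
\end{equation}
Thus $y$ is a solution if and only if $h\geq1$. We also set
\[
  a_j=\ord\partial_jP[y]\in\N\cup\{\infty\},\qquad 0\leq j\leq n.
\]

\subsection{The pivot point}\label{sub:pivot}
The theorem of \cite{CF} is stated in terms of pivot points, whose
definition we recall. For $\mu>0$, give $x^\alpha Y^\rho$ the weight
$\alpha+\mu|\rho|$, and let $\In_\mu F$ be the sum of the terms of
least weight of a series $F\neq0$. Let $y_{<\mu}$ be the sum of the
terms of $y$ of exponent less than $\mu$, and take the highest of the
points $(\alpha,|\rho|)$ given by the monomials of
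$\In_\mu P[y_{<\mu}+Y]$. Its value for large $\mu$ is the \emph{pivot
point} $Q$. The \emph{relative pivot point} $Q_j$ is obtained in the
same way from the terms of $P[y_{<\mu}+Y]$ which are divisible by
$Y_j$; it is defined if $Y_j$ occurs in $P$.

\begin{lemma}\label{le:pivot}
  One has $Q=(a,h)$. If $a_j<\infty$, then $Q_j=(a_j,1)$. Otherwise
  $Q_j$, when defined, has ordinate greater than $1$.
\end{lemma}
\begin{proof}
  For $\mu>a$, \eqref{eq:ah} gives $\In_\mu P[y+Y]=x^aF(Y)$, with $F$
  a non-zero form of degree $h$. We pass to $P[y_{<\mu}+Y]$ by adding
  to each $Y_j$ a series of order at least $\mu$. Hence
  $\In_\mu P[y_{<\mu}+Y]=x^aF(Y+d\,x^\mu)$ for some $d\in\C^{n+1}$,
  and its highest point is $(a,h)$. The operator $\partial_j$ kills
  the terms not divisible by $Y_j$ and lowers the points of the others
  by one. So $Q_j-(0,1)$ is the pivot point of $\partial_jP$, to which
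  the first assertion applies.
\end{proof}

\section{$q$-Gevrey order}\label{sec:gevrey}
In this section and the next one, $|q|>1$.

\begin{definition}\label{de:gevrey}
  A formal power series $F=\sum F_\beta X^\beta$ in finitely many
  variables is of $q$-Gevrey order $u\geq0$ if
  $\sum F_\beta\,|q|^{-u|\beta|^2/2}X^\beta$ converges near the
  origin.
\end{definition}

Such a series is also of every order greater than $u$. The series of
order $0$ are the convergent ones.

\begin{theorem}\label{th:main}
  Let $P\in\C[[x,Y_0,\dots,Y_n]]$ be non-zero and of $q$-Gevrey order
  $t\geq0$. Every power series solution $y$ of $P[y]=0$ is of
  $q$-Gevrey order $\max\{t,s(P;y)\}$, and hence of $q$-Gevrey order
  $t+s(P;y)$.
\end{theorem}

\begin{definition}\label{de:s}
  If $h=1$, so that $a=\min_ja_j$, let $r=\max\{j: a_j=a\}$.
  \begin{itemize}
  \item[(RS-R)] If $r=n$, put $s(P;y)=0$.
  \item[(RS-N)] If $r<n$ and $a_j=\infty$ for all $j>r$, let $s(P;y)$
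    be an arbitrary positive number.
  \item[(IS)] Otherwise, put
    $s(P;y)=\max\bigl\{\frac{j-r}{a_j-a} : j>r,\ a_j<\infty\bigr\}$.
  \end{itemize}
  If $h>1$, then $s(P;y)$ is the least of the numbers $s(H;y)$, where
  $H$ runs over the derivatives $\partial^\rho P$ with $|\rho|=h-1$
  such that $\partial_jH[y]\neq0$ for some $j$.
\end{definition}

\begin{remark}
  By Lemma~\ref{le:pivot}, these are the cases and the number defined
  in~\cite{CF}. If $P$ is a polynomial in $Y$, solutions with
  $y(0)\neq0$ also make sense. Translating every $Y_j$ by $y(0)$
  changes neither $t$, nor the series $\partial^\rho P[y]$, nor the
  pivot points, so we keep assuming that $y(0)=0$.
\end{remark}

\subsection{Two inequalities}
Fix $u\geq0$. For $F=\sum F_\beta X^\beta$ and $\eps>0$, set
\[
  \norm{F}_\eps=\sum_\beta|F_\beta|\,|q|^{-u\binom{|\beta|}{2}}\,
  \eps^{|\beta|}\in[0,\infty].
\]
Then $F$ is of $q$-Gevrey order $u$ if and only if
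$\norm{F}_\eps<\infty$ for some $\eps$, and in this case
$\norm{F}_\eps\to|F(0)|$ as $\eps\to0$. These series form a vector
space containing the polynomials. It is stable under partial
derivatives and under exact division by a variable, because
$\binom{d+1}{2}-\binom d2=d$ and a factor $(d+1)|q|^{ud}$ in degree
$d$ is absorbed by decreasing $\eps$.

\begin{lemma}\label{le:norm}\mbox{}
  \begin{enumerate}
  \item If $f_1,\dots,f_m$ are series without constant term and
    $\norm{f_l}_\eps\leq\delta$ for all $l$, then
    $\norm{F(f_1,\dots,f_m)}_\eps\leq\norm{F}_\delta$.
  \item If $f\in\C[[x]]$, $b\in\N$, $j\in\mathbb{Z}$ and $j\leq ub$,
    then $\norm{x^b\sigma^jf}_\eps\leq\eps^b\norm{f}_\eps$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For integers $i_1,\dots,i_d\geq1$,
  \[
    \binom{i_1+\dots+i_d}{2}=\sum_l\binom{i_l}{2}+\sum_{l<l'}i_li_{l'}
    \geq\sum_l\binom{i_l}{2}+\binom d2 .
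  \]
  Hence a product of $d$ factors taken from $f_1,\dots,f_m$ has norm
  at most $|q|^{-u\binom d2}\delta^d$. Summing over the terms of $F$
  gives~(1). Part (2) holds term by term, since
  $u\binom{i+b}{2}\geq u\binom i2+ubi\geq u\binom i2+ji$.
\end{proof}

\subsection{Reduction of the equation}
Each derivative $H$ in Definition~\ref{de:s} is of $q$-Gevrey order
$t$ and satisfies $H[y]=0$. So it suffices to prove
Theorem~\ref{th:main} when $h=1$. Put $u=\max\{t,s(P;y)\}$.

Let $\psi_j$ be the coefficient of $x^a$ in $\partial_jP[y]$. The
polynomial $\Psi(T)=\sum_j\psi_jT^j$ has degree $r$. There are
integers $b_0,\dots,b_n\geq1$ such that
\begin{equation}\label{eq:b}
  \partial_jP[y]=\psi_jx^a+O(x^{a+b_j})\qquad\text{and}\qquad
  j-r\leq ub_j .
\end{equation}
Indeed, take $b_j=1$ if $j\leq r$, and $b_j=a_j-a$ if $j>r$ and
$a_j<\infty$. If $j>r$ and $a_j=\infty$, any large $b_j$ will do,
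because $r<n$ implies $u>0$. This is the only use we make of the value
of $s(P;y)$.

Let $\kappa=|\psi_r|/2$. Since $|q|>1$, we can fix an integer
$k\geq a+2\max_jb_j$ so large that
\begin{equation}\label{eq:kappa}
  |\Psi(q^{k+i})|\geq\kappa\,|q|^{ri}\qquad\text{for all }i\geq1 .
\end{equation}
Write $y=p+x^kw$, where $p$ is a polynomial of degree at most $k$ and
$w(0)=0$.

\begin{lemma}\label{le:reduction}
  There is a series $G(x,W_0,\dots,W_n)$ of $q$-Gevrey order $u$, with
  $G(0)=0$, such that
  \begin{equation}\label{eq:reduced}
    \Psi(q^k\sigma)\,w=
    G(x,\,x^{b_0}w,\,x^{b_1}\sigma w,\dots,x^{b_n}\sigma^nw).
  \end{equation}
\end{lemma}
\begin{proof}
  Let $R(x,W)$ be the result of substituting
  $Y_j=\sigma^jp+q^{jk}x^{k-b_j}W_j$ in $P$. It is of $q$-Gevrey order
  $u$ by Lemma~\ref{le:norm}(1). We expand it in powers of $W$, using
  that $y-p=O(x^{k+1})$.
  \begin{itemize}
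  \item The term of degree $0$ is $P[p]$. It is $O(x^{a+k+1})$ by
    Taylor's formula at $y$, since $P[y]=0$, $\partial_jP[y]=O(x^a)$
    and $k\geq a$.
  \item The coefficient of $W_j$ is $q^{jk}x^{k-b_j}\partial_jP[p]$.
    By \eqref{eq:b} and $k\geq a+b_j$, it equals
    $\psi_jq^{jk}x^{a+k-b_j}+O(x^{a+k})$.
  \item The terms of higher degree are $O(x^{a+k})$, since
    $2(k-\max_jb_j)\geq a+k$.
  \end{itemize}
  Therefore
  \[
    R=\sum_j\psi_jq^{jk}x^{a+k-b_j}W_j-x^{a+k}G(x,W)
  \]
  for a power series $G$ with $G(0)=0$. As $x^{a+k}G$ is of $q$-Gevrey
  order $u$, so is $G$. Setting $W_j=x^{b_j}\sigma^jw$ turns $R$ into
  $P[y]=0$, and division by $x^{a+k}$ gives~\eqref{eq:reduced}.
\end{proof}

\subsection{Bounding the truncations}
\begin{proof}[Proof of Theorem~\ref{th:main}]
  Choose $0<\eps\leq1$ with $\norm{G}_\eps\leq\kappa$, and let $w_m$
  be the sum of the terms of $w$ of degree at most $m$. We show by
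  induction that
  \[
    \norm{\sigma^rw_m}_\eps\leq1\qquad\text{for all }m\geq0 .
  \]
  This is clear for $w_0=0$. Assume it for $m$, and put
  $f_j=x^{b_j}\sigma^jw_m=x^{b_j}\sigma^{j-r}(\sigma^rw_m)$. By
  \eqref{eq:b} and Lemma~\ref{le:norm}(2), $\norm{f_j}_\eps\leq\eps$;
  also $\norm{x}_\eps=\eps$. Since $b_j\geq1$, we have
  $x^{b_j}\sigma^jw=f_j+O(x^{m+2})$. So, by \eqref{eq:reduced}, the
  polynomial $\Psi(q^k\sigma)w_{m+1}$ is a truncation of
  $G(x,f_0,\dots,f_n)$. Now \eqref{eq:kappa} and
  Lemma~\ref{le:norm}(1) give
  \[
    \kappa\,\norm{\sigma^rw_{m+1}}_\eps
    \leq\norm{\Psi(q^k\sigma)w_{m+1}}_\eps
    \leq\norm{G(x,f_0,\dots,f_n)}_\eps
    \leq\norm{G}_\eps\leq\kappa,
  \]
  which completes the induction. Letting $m\to\infty$, we get
  $\norm{\sigma^rw}_\eps\leq1$. By Lemma~\ref{le:norm}(2),
  $\norm{y}_\eps\leq\norm{p}_\eps+\eps^k<\infty$.
\end{proof}

\section{Convergence in the (RS-N) case}\label{sec:rsn}
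If $t>0$, Theorem~\ref{th:main} gives order $t$ in the (RS-N) case.
The next result does the same for $t=0$, so that one may always take
$s(P;y)=0$ in that case.

\begin{theorem}\label{th:rsn}
  Let $P$ be convergent and let $y$ be a solution of $P[y]=0$ with
  $h=1$. If $\partial_jP[y]=0$ for all $j>r$, then $y$ converges.
\end{theorem}

We eliminate the variables $Y_n,\dots,Y_{r+1}$ one at a time. The two
cases below are modeled on Malgrange's induction on the order of the
equation, as presented in \cite[\S3.2]{DiVizio}; the additional point
is to keep the linearized operator under control. The rescaling in the
second case is the usual one from Hensel's lemma.

\begin{proof}
  We use induction on $n-r$. For $n=r$, apply Theorem~\ref{th:main}.
  Let $n>r$.

  \textbf{Case 1.} \emph{Every convergent $H(x,Y_0,\dots,Y_n)$ with
  $H[y]=0$ satisfies $\partial_nH[y]=0$.} For such an $H$, iteration
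  gives $\partial_n^mH[y]=0$ for all $m$. By Taylor's formula in the
  last variable,
  \begin{equation}\label{eq:free}
    H(x,y,\dots,\sigma^{n-1}y,\eta)=0\qquad
    \text{for all }\eta\in x\C[[x]].
  \end{equation}
  Take a polynomial $\eta=\sigma^ny+O(x^{a+1})$ and put
  $\tilde P=P(x,Y_0,\dots,Y_{n-1},\eta)$. Applying \eqref{eq:free} to
  $P$ and to $\partial_jP$, we get $\tilde P[y]=0$ and
  $\partial_j\tilde P[y]=0$ for $r<j<n$. For $j\leq r$ we have
  $\partial_j\tilde P[y]=\partial_jP[y]+O(x^{a+1})$. So $\tilde P$ and
  $y$ satisfy the hypotheses with the same $r$ and with $n-1$ in place
  of $n$, and $y$ converges.

  \textbf{Case 2.} \emph{There is a convergent $H$ with $H[y]=0$ and
  $\partial_nH[y]=c\,x^e+O(x^{e+1})$, $c\neq0$.} Now let $k=2e+2$ and
  write $y=p+x^kw$, with $\deg p\leq k$ and $w(0)=0$. Consider the
  substitution
  \begin{equation}\label{eq:subs}
    Y_j=\sigma^jp+q^{jk}x^kW_j\quad(0\leq j<n),\qquad
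    Y_n=\sigma^np+x^{e+1}V.
  \end{equation}
  As $H[p]=O(x^{k+1})$ and $\partial_nH[p]=c\,x^e+O(x^{e+1})$, it
  turns $H$ into $x^{2e+1}(cV+xK)$, with $K(x,W,V)$ convergent. By the
  holomorphic implicit function theorem, $cV+xK$ is a unit times
  $V-g(x,W)$, where $g$ converges and $g(0)=0$. The series
  $W_j=\sigma^jw$ and $V=q^{nk}x^{e+1}\sigma^nw$ have no constant term
  and give $Y_j=\sigma^jy$ for all $j\leq n$. Since $H[y]=0$, they
  satisfy $V=g(x,W)$.

  Let $\tilde P(x,W_0,\dots,W_{n-1})$ be the convergent series
  obtained from $P$ by \eqref{eq:subs} with $V=g(x,W)$. Then
  $\tilde P[w]=P[y]=0$. Because $\partial_nP[y]=0$, the chain rule
  gives
  \[
    \frac{\partial\tilde P}{\partial W_j}[w]
    =q^{jk}x^k\,\partial_jP[y],\qquad 0\leq j<n.
  \]
  So $\tilde P$ and $w$ satisfy the hypotheses with the same $r$ and
  with $n-1$ in place of $n$. Hence $w$ converges, and so does $y$.
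\end{proof}

\section{Finiteness properties}\label{sec:finite}
Here we only assume $q\neq0,1$, and we fix a value of $\log q$. Then
$\sigma x^\mu=q^\mu x^\mu$ defines $\sigma$ on \emph{Hahn series},
the series $\sum c_\mu x^\mu$ with well-ordered support in $\R$. Let
$\Gamma\subset\R_{\geq0}$ be a finitely generated semigroup, and let
$P\neq0$ be a power series in $Y_0,\dots,Y_n$ whose coefficients have
support in $\Gamma$. Let $y$ be a Hahn series with $P[y]=0$, where
$\ord y>0$ unless $P$ is a polynomial in $Y$.

\begin{theorem}[{\cite[Theorems 1 and 2]{CF}}]\label{th:finite}\mbox{}
  \begin{enumerate}
  \item The support of $y$ lies in a translate of a finitely generated
    semigroup of $\R_{\geq0}$.
  \item If $|q|\neq1$, there are a derivative $H=\partial^\rho P$ and
    a number $M$ such that $y$ is the unique solution $z$ of $H[z]=0$
    with $\ord(z-y)>M$.
  \end{enumerate}
\end{theorem}

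The passage to a derivative and the use of Dickson's lemma come
from~\cite{CF}. Expanding $P$ at $y$ itself replaces the
Newton-Puiseux process. The definition of $\In_\mu$ in
\S\ref{sub:pivot} applies unchanged.

\begin{proof}
  If $P$ is a polynomial, we take $x^my$ as the unknown, for a large
  $m\in\N$, and clear denominators. So we may assume $\ord y>0$.

  (1) We may suppose that $\supp y$ is infinite. Let
  $\mu_0<\mu_1<\cdots$ be its first elements and
  $\lambda=\lim\mu_i\leq\infty$. As $\mu$ ranges over
  $[\mu_0,\infty)$, only finitely many $\rho$ can minimize
  $\ord\partial^\rho P[y]+\mu|\rho|$. Hence there is
  $\gamma\in[\mu_0,\lambda)$ such that $\In_\mu P[y+Y]=x^\alpha F(Y)$
  for all $\mu\in[\gamma,\lambda)$, with a fixed $\alpha$ and a fixed
  form $F$. Its degree is positive because $P[y]=0$. Choose $\rho$
  such that $\partial^\rho F=\sum\psi_jY_j$ is linear and non-zero,
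  and put $H=\partial^\rho P$ and $\Psi(T)=\sum\psi_jT^j$. Then
  \begin{equation}\label{eq:initial}
    \In_\mu H[y+Y]=x^\alpha\sum_j\psi_jY_j
  \end{equation}
  for $\mu\in[\gamma,\lambda)$. In particular,
  $\ord H[y]\geq\alpha+\lambda$.

  Write $y=p+x^\gamma w$, where $p$ is the finite sum of the terms of
  exponent at most $\gamma$. Since $\ord(y-p)>\gamma$, the series
  $H[p+Y]$ and $H[y+Y]$ have the same $\In_\gamma$. Replace $Y_j$ by
  $q^{j\gamma}x^\gamma Y_j$ in $H[p+Y]$ and divide by
  $x^{\alpha+\gamma}$. The result is $\sum\psi_jq^{j\gamma}Y_j-G$,
  where all the exponents of $x$ in $G$ are positive, and
  \begin{equation}\label{eq:approx}
    \ord\bigl(\Psi(q^\gamma\sigma)w-G[w]\bigr)\geq\lambda-\gamma .
  \end{equation}
  Let $\delta_1,\dots,\delta_l$ generate the semigroup spanned by
  $\Gamma$, $\supp p$ and $\gamma$. The exponents of $G$ have the form
  $\sum m_i\delta_i-\alpha-\gamma>0$, with $(m_i)\in\N^l$. By
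  Dickson's lemma (a subset of $\N^l$ has finitely many minimal
  elements), they lie in a finitely generated semigroup
  $\Gamma'\subset\R_{\geq0}$. As $q\neq1$, the numbers $\nu>0$ with
  $\Psi(q^{\gamma+\nu})=0$ form a finite set or a finite union of
  arithmetic progressions, so we may take $\Gamma'$ to contain them
  too.

  Suppose that $w$ has an exponent $\nu<\lambda-\gamma$ outside
  $\Gamma'$, and take the least one. Then $x^\nu$ occurs in
  $\Psi(q^\gamma\sigma)w$, hence in $G[w]$ by \eqref{eq:approx}. So
  $\nu$ is the sum of an exponent of $G$ and of some exponents of $w$,
  which must be less than $\nu$. This gives $\nu\in\Gamma'$, a
  contradiction. Thus $\mu_i-\gamma\in\Gamma'$ for all large $i$.
  Bounded subsets of $\Gamma'$ are finite, so $\lambda=\infty$ and
  $\supp w\subset\Gamma'$. Hence $\supp y$ lies in the semigroup
  generated by $\supp p$, $\gamma$ and $\Gamma'$.

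  (2) Let $h$ be as in \eqref{eq:ah}, and take $H=\partial^\rho P$
  with $|\rho|=h-1$ and $\partial_jH[y]\neq0$ for some $j$. Then
  $H[y]=0$, and for all large $\mu$ we have \eqref{eq:initial}, with a
  fixed $\alpha$ and a fixed $\Psi\neq0$. As $|q|\neq1$, we also have
  $\Psi(q^\mu)\neq0$ for all large $\mu$. If $z-y\neq0$ begins with
  $c\,x^\mu$ for such a $\mu$, then $H[z]$ begins with
  $c\,\Psi(q^\mu)x^{\alpha+\mu}$ and is not zero.
\end{proof}

\section{Working example}
Let $q>1$ be real, let $t\geq0$, and consider
\[
  P=Y_0-Y_0Y_1-f(x),\qquad f(x)=\sum_{i\geq1}q^{t\binom i2}x^i,
\]
which is of $q$-Gevrey order $t$. Its solution
$y=\sum_{i\geq1}c_ix^i$ is given by
\begin{equation}\label{eq:example}
  c_i=q^{t\binom i2}+\sum_{l=1}^{i-1}q^lc_lc_{i-l}.
\end{equation}
We have $\partial_0P[y]=1-\sigma y$ and $\partial_1P[y]=-y$, so that
$a=r=0$, $a_1=1$ and $\Psi=1$. This is the (IS) case, with
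$s(P;y)=1$. In Section~\ref{sec:gevrey} we can take $b_0=b_1=1$, $k=2$
and $p=x+(q^t+q)x^2$. Equation~\eqref{eq:reduced} becomes
$w=G(x,xw,x\sigma w)$, with
\[
  G=\frac{f+p\,\sigma p-p}{x^2}+\frac{\sigma p}{x}\,W_0
  +q^2\,\frac{p}{x}\,W_1+q^2\,W_0W_1 .
\]
Theorem~\ref{th:main} gives the order $\max\{t,1\}$, where \cite{CF}
gives $t+1$. All the terms in \eqref{eq:example} are positive, so
$c_i\geq q^{t\binom i2}$ and $c_i\geq q^{i-1}c_{i-1}$, and the latter
implies $c_i\geq q^{\binom i2}$. Hence $y$ is of no order smaller than
$\max\{t,1\}$.

\begin{thebibliography}{99}

\bibitem{BCFM}
Ph.~Barbe, J.~Cano, P.~Fortuny Ayuso and W.~P. McCormick,
\emph{$q$-Algebraic equations, their power series solutions, and the
asymptotic behavior of their coefficients}, arXiv:2006.09527.

\bibitem{Cano}
J.~Cano, \emph{On the series defined by differential equations, with
an extension of the Puiseux polygon construction to these equations},
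Analysis \textbf{13} (1993), 103--119.

\bibitem{CF}
J.~Cano and P.~Fortuny Ayuso, \emph{Power series solutions of
non-linear $q$-difference equations and the Newton-Puiseux polygon},
Qual. Theory Dyn. Syst. \textbf{21} (2022); arXiv:1209.0295.

\bibitem{CF2}
J.~Cano and P.~Fortuny Ayuso, \emph{The rational rank of the support
of generalized power series solutions of differential and
$q$-difference equations}, arXiv:2406.06115.

\bibitem{DiVizio}
L.~Di~Vizio, \emph{An ultrametric version of the Maillet-Malgrange
theorem for nonlinear $q$-difference equations}, Proc. Amer. Math.
Soc. \textbf{136} (2008), 2803--2814; arXiv:0709.2464.

\bibitem{GP}
N.~V. Gaianov and A.~V. Parusnikova, \emph{On convergence of formal
Dulac series, satisfying an algebraic $q$-difference equation},
arXiv:2609.31322.

\bibitem{GGL}
R.~Gontsov, I.~Goryuchkina and A.~Lastra, \emph{On the convergence of
generalized power series solutions of $q$-difference equations},
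Aequationes Math. \textbf{96} (2022), 579--597; arXiv:2011.06384.

\bibitem{GS}
D.~Yu. Grigoriev and M.~F. Singer, \emph{Solving ordinary differential
equations in terms of series with real exponents}, Trans. Amer. Math.
Soc. \textbf{327} (1991), 329--351.

\bibitem{Maillet}
E.~Maillet, \emph{Sur les s\'eries divergentes et les \'equations
diff\'erentielles}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{20}
(1903), 487--518.

\bibitem{Malgrange}
B.~Malgrange, \emph{Sur le th\'eor\`eme de Maillet}, Asymptotic Anal.
\textbf{2} (1989), 1--4.

\bibitem{Zhang}
C.~Zhang, \emph{Sur un th\'eor\`eme du type de Maillet-Malgrange pour
les \'equations $q$-diff\'erences-diff\'erentielles}, Asymptotic Anal.
\textbf{17} (1998), 309--314.

\end{thebibliography}
\end{document}
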